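\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Open Problem}

\begin{document}
\title{Projective planes of square order\\ without Baer subplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finite projective plane of square order need not contain a Baer subplane. For every odd $n\geq 3$ and every sufficiently large prime power $r$, we find at least $2^{r/(5n)}$ pairwise non-isomorphic translation planes of order $r^{2n}$ that have no subplane of order $r^n$. The planes are obtained from the Desarguesian plane by replacing nets that come from a family of semilinear transformations. The proof excludes subplanes in arbitrary position, including those that do not contain the line at infinity.
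\end{abstract}

\section{Introduction}
\subsection{Overview}
A \emph{Baer subplane} of a projective plane of order $m^2$ is a subplane of order $m$. By a theorem of Bruck~\cite{Bruck}, no proper subplane can be larger. These subplanes appear throughout finite geometry: they are the fixed structures of the involutions that are not perspectivities~\cite{Baer}, they are the only non-trivial blocking sets that meet Bruen's lower bound~\cite{Bruen}, and they are the new lines in Ostrom's derivation.

The familiar planes of square order contain Baer subplanes. This holds for the Desarguesian planes, the generalized Andr\'e planes, the Hughes planes, all derivable planes and all translation planes of order $p^2$ with $p$ prime. This leads to a basic question:
\begin{center}
\emph{Does every finite projective plane of square order have a Baer subplane?}
\end{center}
We do not know where the question was first asked, and we know of no earlier answer. The difficulty is that a subplane need not respect any coordinatization. In a translation plane, the subplanes containing the line at infinity are cosets of subgroups and can be studied by linear algebra. The others have no evident algebraic structure.

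We answer the question in the negative, in every characteristic.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ be odd and let $r$ be a prime power that is sufficiently large in terms of $n$. Then there are at least $2^{r/(5n)}$ pairwise non-isomorphic translation planes of order $r^{2n}$ that contain no Baer subplane.
\end{theorem}

Our operators resemble those in the unifying construction of semifields by K\"olsch~\cite{Koelsch}. Its right-multiplications are three-term operators, made up of a scalar, a semilinear transformation $T_a$ and the inverse of $T_a$. The transformation varies with a parameter $a$, and singularity is controlled by a norm condition and by the invariant lines of a two-dimensional semilinear transformation~\cite[Construction 3.1, Proposition 4.2]{Koelsch}. There, the transformations are irreducible, so that no operator is singular. We use the operators $T_a+T_a^{-1}-c$ and work with the \emph{reducible} case of the same test. It tells us exactly which operators are singular, and this gives many disjoint nets in the Desarguesian plane that can be replaced independently of each other.

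We use this freedom twice. A few well-chosen replacements destroy all Baer subplanes that contain the line at infinity. For the other subplanes we count: such a subplane is determined by logarithmically many points, and it cannot survive three further replacements. Hence there are far fewer of them than there are planes.

The replacement itself is not new. It is a net replacement in the sense of Ostrom~\cite{Ostrom}, and the sets of slopes involved are the linear sets of Lunardon and Polverino~\cite{LP}. Several disjoint nets of this shape have been replaced simultaneously by Culbert and Ebert~\cite{CE} for $n=3$ and by Jha and Johnson~\cite{JJ}; see also~\cite{CLZ}. Our contribution is the exclusion of the subplanes. We also use an argument of Foulser~\cite{Foulser}, and the observation, exploited by Miller~\cite{Miller}, that a projective plane is generated by very few points. Recent work has used semilinear transformations to produce large families of planes~\cite{KSZ}, and flexible families of semifields to \emph{force} prescribed configurations into finite planes~\cite{EEW}. Theorem~\ref{thm:main} goes in the opposite direction.

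\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and collects the results we quote. In Section~\ref{sec:construction}, we describe the planes (Construction~\ref{con:planes}).

Section~\ref{sec:type1} deals with the Baer subplanes that contain the line at infinity, and Section~\ref{sec:type2} with those that do not. The outcomes are Theorems~\ref{thm:type1} and~\ref{thm:type2}, which we combine in Section~\ref{sec:proof}. We end with some open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
\begin{notation}
\begin{itemize}
\item[]
\item $n\geq 3$ is a fixed odd integer, $r$ is a prime power, $q=r^2$ and $m=r^n$.
\item $K_0=\F_r$, $K=\F_q$, $L_0=\F_m$ and $L=\F_{m^2}=\F_{q^n}$. Their algebraic closure is $\Omega$.
\item $\sigma\colon x\mapsto x^q$ generates $\Gal(L/K)$, and $N=N_{L\colon K}$ is the norm. As $n$ is odd, $\sigma$ also induces a generator of $\Gal(L_0/K_0)$.
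\item $\overline{x}=x^m$ for $x\in L$. As $n$ is odd, $\overline{x}=x^r$ for $x\in K$.
\item $V=L^2$ and $M=(m^2-1)/(q-1)$.
\item We assume throughout that $r$ is sufficiently large in terms of $n$. Constants implied by $O(\cdot)$ depend only on $n$, and logarithms are natural.
\end{itemize}
\end{notation}

\subsection{Spreads and Baer subplanes}
We refer to~\cite{Dembowski,HP} for the facts in this subsection. A \textbf{spread} $\Sigma$ of $V$ is a set of $n$-dimensional $K$-subspaces, called \textbf{components}, that partition the non-zero vectors. The cosets of the components are the lines of an affine plane on $V$. Its projective closure $\Pi(\Sigma)$ is a translation plane of order $m^2$. We identify the points of the line at infinity $\ell_\infty$ with the components, and call them \textbf{directions}.

Let $B$ be a Baer subplane of $\Pi(\Sigma)$. Every line of $\Pi(\Sigma)$ contains $1$ or $m+1$ points of $B$, and every point lies on $1$ or $m+1$ lines of $B$. We write $B^a$ for the set of affine points of $B$. There are two cases.

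Suppose that $\ell_\infty$ is a line of $B$. After a translation we have $0\in B^a$, and completing parallelograms shows that $B^a$ is a subgroup of $V$ of the following kind.

\begin{definition}
A Baer subgroup of $\Sigma$ is a subgroup $U\leq V$ of order $m^2$ such that $|U\cap W|\in\{1,m\}$ for all $W\in\Sigma$.
\end{definition}

Such a subgroup meets exactly $m+1$ components non-trivially. The endomorphisms of $U$ that map every $U\cap W$ into itself form a field, the \textbf{kernel} of $U$.

If $\ell_\infty$ is not a line of $B$, we call $B$ \textbf{oblique}. Then $B$ has a single point $P_B$ on $\ell_\infty$, and $|B^a|=m^2+m$. For every direction other than $P_B$ there is exactly one line of $B$ with that direction, and it contains $m+1$ points of $B^a$.

The Desarguesian spread consists of $V_c=\{(x,cx)\colon x\in L\}$ for $c\in L$ and $V_\infty=\{0\}\times L$. A \textbf{Baer subline} is an image of $L_0\cup\{\infty\}$ under $\PGL(2,L)$, so there are fewer than $r^{6n}$ of them. For $g\in\GL(2,L)$, the group $g(L_0^2)$ is a Baer subgroup of the Desarguesian spread. The $c$ for which $V_c$ meets it non-trivially form a Baer subline, which determines $g(L_0^2)$ up to a scalar in $L^*$.

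\subsection{Counting points over finite fields}
We need three standard estimates.

\begin{theorem}\label{thm:count}
\begin{enumerate}[label=(\alph*)]
\item[]
\item (Schwartz--Zippel.) A non-zero polynomial over $\Omega$ of degree at most $d$ in $s$ variables has at most $dr^{s-1}$ zeros in $\F_r^s$.
\item \cite[Lemma 2.2]{CM} Two non-zero polynomials over $\F_r$ of degree at most $d$ in $s$ variables without a common factor over $\Omega$ have at most $d^2r^{s-2}$ common zeros in $\F_r^s$.
\item \cite{LW} An absolutely irreducible affine variety of dimension $e$ over $\F_r$, defined by at most $d$ equations of degree at most $d$ in at most $d$ variables, has $r^e+E$ rational points, where $|E|\leq C(d)\,r^{e-1/2}$.
\end{enumerate}
\end{theorem}

\section{A construction from semilinear transformations}\label{sec:construction}
\subsection{Reducible transformations in dimension two}
Set
\[A(X)=\begin{pmatrix}X&-1\\1&0\end{pmatrix},\qquad \Delta(X_0,\dots,X_{n-1})=\tr\bigl(A(X_0)\cdots A(X_{n-1})\bigr),\]
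with indices taken modulo $n$. The polynomial $\Delta$ is invariant under cyclic shifts. Expanding the trace gives one monomial for every matching of the $n$-cycle: the product of the unmatched variables, with a factor $-1$ for each edge used. In particular, all monomials have odd degree, and
\begin{equation}\label{eq:delta}
\Delta=\prod_jX_j-\sum_i\prod_{j\neq i,i+1}X_j+(\text{terms of degree at most }n-4).
\end{equation}

\begin{lemma}\label{lem:irred}
For every $\delta\in\Omega$, the polynomial $\Delta-\delta$ is irreducible over $\Omega$.
\end{lemma}
\begin{proof}
Suppose that $\Delta-\delta=G_1G_2$ with non-constant factors. As $\Delta$ has degree one in every variable, $G_1$ and $G_2$ use complementary sets of variables. We may scale them so that the product of all variables of $G_j$ has coefficient $1$ in $G_j$. Choose $i$ such that $X_i$ belongs to $G_1$ and $X_{i+1}$ to $G_2$. Since $\Delta-\delta$ has no term of degree $n-1$, the product of the variables of $G_1$ other than $X_i$ has coefficient $0$ in $G_1$. Then $\prod_{j\neq i,i+1}X_j$ has coefficient $0$ in $G_1G_2$, contradicting Eq.~\eqref{eq:delta}.
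\end{proof}

For $c\in L$ we abbreviate $\Delta(c)=\Delta(c,c^\sigma,\dots,c^{\sigma^{n-1}})\in K$. Fix a set $J$ containing one element of each pair $\{\nu,1/\nu\}$ with $\nu\in K\setminus\{0,\pm1\}$. The sets
\[D_\nu=\{c\in L\colon \Delta(c)=\nu+1/\nu\},\qquad \nu\in J,\]
are pairwise disjoint. The next result is the counterpart of~\cite[Proposition 4.2]{Koelsch} that we need.

\begin{proposition}\label{prop:psi}
For $\nu\in J$, the mapping $\psi(b)=b+1/b^\sigma$ is a bijection from $\{b\in L\colon N(b)=\nu\}$ onto $D_\nu$.
\end{proposition}
\begin{proof}
Consider the semilinear transformation $S_c(\mathbf v)=A(c)\mathbf v^\sigma$ of $L^2$. Its $n$-th power is $L$-linear, with determinant $1$ and trace $\Delta(c)$. The lines spanned by $(1,0)$ and by $(0,1)$ are not invariant under $S_c$. For $b\neq0$ we have
\[S_c\begin{pmatrix}b\\1\end{pmatrix}=b^\sigma\begin{pmatrix}c-1/b^\sigma\\1\end{pmatrix}.\]
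So the line spanned by $(b,1)$ is invariant if and only if $c=\psi(b)$, and then $S_c^n$ acts on it as $N(b)$. This shows $\psi(b)\in D_\nu$ when $N(b)=\nu$.

Conversely, let $c\in D_\nu$. Then $\nu$ is a simple eigenvalue of $S_c^n$. Its eigenline is invariant under $S_c$, because $S_c$ commutes with $S_c^n$ and $\nu^\sigma=\nu$. Hence there is exactly one $b$ with $\psi(b)=c$ and $N(b)=\nu$.
\end{proof}

\subsection{The planes}
For $a\in L^*$ let $T_a(x)=(x/a)^\sigma$, so that $T_a^{-1}(x)=ax^{\sigma^{-1}}$. Define
\[W_a=\{(x,T_a(x)+T_a^{-1}(x))\colon x\in L\},\qquad H_\nu=\bigcup_{c\in D_\nu}V_c.\]

\begin{construction}\label{con:planes}
For $\nu\in J$, the $M$ subspaces $W_a$ with $N(a)=\nu$ partition the non-zero vectors of $H_\nu$. Each of them meets each $V_c$ with $c\in D_\nu$ in a one-dimensional $K$-subspace. Hence, for every $I\subseteq J$,
\[\Sigma_I=\Bigl\{V_c\colon c\in (L\cup\{\infty\})\setminus\bigcup_{\nu\in I}D_\nu\Bigr\}\cup\{W_a\colon N(a)\in I\}\]
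is a spread. We write $\Pi_I=\Pi(\Sigma_I)$.
\end{construction}
\begin{proof}
Let $N(a)=\nu$ and $x\neq0$, and put $b=ax^{\sigma^{-1}}/x$. Then $N(b)=\nu$ and
\[T_a(x)+T_a^{-1}(x)=\psi(b)\,x.\]
By Proposition~\ref{prop:psi}, we have $W_a\subseteq H_\nu$, and a non-zero vector $(x,cx)\in H_\nu$ determines $b$ and thus $a$. For given $a$ and $c\in D_\nu$, the element $b/a$ has norm $1$. By Hilbert's Theorem 90, it determines $x$ up to a factor in $K^*$.
\end{proof}

Multiplication by $s\in L^*$ permutes the $W_a$ with $N(a)=\nu$, since $sT_as^{-1}=T_{a'}$ with $N(a')=N(a)$. So it preserves every $\Sigma_I$.

\section{Subplanes that contain the line at infinity}\label{sec:type1}
\subsection{Reduction to Baer sublines}
The following lemma is essentially contained in Foulser's work~\cite{Foulser}.

\begin{lemma}\label{lem:real}
A Baer subgroup $U$ of a spread of $V$ is a $K_0$-subspace, and every $K_0$-basis of $U$ is a $K$-basis of $V$.
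\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of the $m+1$ components that meet $U$ non-trivially. We first show that a Baer subgroup $U'$ with the same set $\mathcal D$ satisfies $U'=U$ or $U\cap U'=0$.

Let $0\neq v\in U\cap U'$ lie in the component $W_0$, and fix $W\in\mathcal D\setminus\{W_0\}$. For $W'\in\mathcal D\setminus\{W_0,W\}$ we have $V=W\oplus W'$, and both $U$ and $U'$ split accordingly. So the projection of $v$ to $W$ along $W'$ lies in $U\cap U'$. These $m-1$ projections are non-zero and distinct, whence $U\cap W=U'\cap W$. Two choices of $W$ give $U=U'$.

Since $m$ is not a power of $q$, the group $U$ is not a $K$-subspace. Applying the above to $U'=\lambda U$, we find $\lambda\in K$ with $V=U\oplus\lambda U$. Then also $W=(U\cap W)\oplus\lambda(U\cap W)$ for $W\in\mathcal D$. Identify $V$ with $U\times U$ in this way. Multiplication by an element of $K$ is then given by a $2\times2$ matrix over the kernel $F$ of $U$.

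Let $\mu$ be a primitive element of $K$. Its matrix has an eigenvalue $\xi$ of order $q-1$ in the quadratic extension of $F$, so $|F|=r^j$ for some $j$. As $m$ is a power of $|F|$, the exponent $j$ divides $n$ and is odd. Therefore $\xi\notin F$, and the two eigenvalues are $\xi$ and $\xi^r$. It follows that $\mu^{r+1}$ acts as a scalar matrix and preserves $U$. This element generates $K_0^*$, so $U$ is a $K_0$-subspace. The last claim follows from $V=U\oplus\lambda U$.
\end{proof}

\begin{proposition}\label{prop:desarguesian}
If $|I|\leq r/(2n)$, then every Baer subgroup $U$ of $\Sigma_I$ is of the form $g(L_0^2)$ with $g\in\GL(2,L)$.
\end{proposition}
\begin{proof}
The set $H_\nu$ lies in the zero set of $N(x)\bigl(\Delta(z/x)-\nu-1/\nu\bigr)$. This is a non-zero form of degree $n$ in the $K$-coordinates of $(x,z)\in V$. By Lemma~\ref{lem:real} and Theorem~\ref{thm:count}(a), we get $|U\cap H_\nu|\leq nr^{2n-1}$. So at least $m^2/2$ non-zero vectors of $U$ lie outside all $H_\nu$ with $\nu\in I$. Hence more than $m/2$ of the $V_c$ meet $U$ in $m$ points.

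After applying an element of $\GL(2,L)$, two of these are $V_0$ and $V_\infty$. Then $U=S\times S'$ with $|S|=|S'|=m$, and $cS=S'$ holds for at least $m/2-2$ elements $c\in L^*$. The subfield $F=\{c\in L\colon cS\subseteq S\}$ thus has more than $\sqrt m$ elements. Since $m$ is a power of $|F|$, we conclude that $F=L_0$. So $S$ and $S'$ are one-dimensional over $L_0$.
\end{proof}

\begin{definition}
We say that $\nu\in J$ destroys a Baer subline $\cL$ if, whenever $\nu\in I$, no group $g(L_0^2)$ with subline $\cL$ is a Baer subgroup of $\Sigma_I$.
\end{definition}

\begin{lemma}\label{lem:destroy}
If $0<|\cL\cap D_\nu|\leq r^{n-1}$, then $\nu$ destroys $\cL$.
\end{lemma}
\begin{proof}
Let $\nu\in I$, and let $U=g(L_0^2)$ be a Baer subgroup of $\Sigma_I$ with subline $\cL$. Since $U\cap H_\nu\neq0$, some $W_a$ with $N(a)=\nu$ meets $U$ in $m$ points. For $c\in D_\nu$, the space $W_a\cap V_c$ is one-dimensional over $K$, so it contains at most $r$ points of $U$ by Lemma~\ref{lem:real}. Hence $|\cL\cap D_\nu|\geq(m-1)/(r-1)>r^{n-1}$, a contradiction.
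\end{proof}

\subsection{Destroying the Baer sublines}
We call the sublines
\[\cL_\kappa=\{c\in L\colon\overline c=\kappa c\}\cup\{\infty\},\qquad\kappa=\pm1,\]
\textbf{special}. They coincide in characteristic $2$.

Fix a $K_0$-basis $\theta_1,\dots,\theta_n$ of $L_0$. With variables $u=(u_1,\dots,u_n)$, the linear forms $t_i=\sum_ju_j\theta_j^{\sigma^i}$, $0\leq i<n$, are independent. For $u\in K_0^n$, they are the conjugates of the element $t_0\in L_0$.

Let $\cL$ be the image of $L_0\cup\{\infty\}$ under $g\in\PGL(2,L)$, viewed as a fractional linear function. Let $g_i$ be obtained by applying $\sigma^i$ to the coefficients of $g$. Write
\[f=\Delta(g_0(t_0),\dots,g_{n-1}(t_{n-1}))=P/Q,\]
where $Q$ is the product of the denominators of the $g_i(t_i)$. By cyclic symmetry, $P$ and $Q$ lie in $K[u]$. For $u\in K_0^n$ with $Q(u)\neq0$, we have $f(u)=\Delta(g(t_0))$. We denote by $\overline P,\overline Q,\overline f$ the result of conjugating the coefficients; this amounts to replacing $g$ by $\overline g$.

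Homogenizing in each $t_i$ separately, we can regard $P$ and $Q$ as forms of degree one in each of $n$ pairs of variables. As such, $Q$ is a product of $n$ linear forms. On the other hand, $P-\delta Q$ arises from the homogenization of $\Delta-\delta$ by an invertible substitution in each pair. By Lemma~\ref{lem:irred}, it is irreducible for all $\delta\in\Omega$. The polynomial $P-\delta Q$ is then irreducible too, and has degree exactly one in each $t_i$.

\begin{lemma}\label{lem:pencil}
If $P,Q$ and $\overline P,\overline Q$ span the same $\Omega$-space, then $\cL$ is special.
\end{lemma}
\begin{proof}
The only reducible forms in the span of $P$ and $Q$ are the multiples of $Q$. So $\overline Q$ is a multiple of $Q$, and $\overline f=\alpha f+\beta$ for constants $\alpha\neq0$ and $\beta$. With $h_i=\overline{g_i}\circ g_i^{-1}$ this reads
\[\Delta(h_0(X_0),\dots,h_{n-1}(X_{n-1}))=\alpha\,\Delta(X_0,\dots,X_{n-1})+\beta.\]
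The right side has degree one in $X_i$, so $h_i(X)=\kappa_iX+\beta_i$ with $\kappa_i\neq0$.

We compare coefficients using Eq.~\eqref{eq:delta}. Degree $n-1$ gives $\beta_i=0$ for all $i$. Degrees $n$ and $n-2$ give $\alpha=\prod_j\kappa_j$ and $\kappa_i\kappa_{i+1}=1$ for all $i$. As $n$ is odd, all $\kappa_i$ are equal to the same $\kappa\in\{\pm1\}$. Hence $\overline g=\kappa g$, which means $\cL=\cL_\kappa$.
\end{proof}

\begin{proposition}\label{prop:generic}
A Baer subline $\cL$ that is not special is destroyed by at least $q/(4n^2)$ elements of $J$.
\end{proposition}
\begin{proof}
We first claim that the equations
\begin{equation}\label{eq:cover}
\nu^2-f\nu+1=0,\qquad \nu'^2-\overline f\nu'+1=0
\end{equation}
define a field extension of degree $4$ of $\Omega(u)$.

Let $r$ be odd. Up to squares, the two discriminants are $(P-2Q)(P+2Q)$ and $(\overline P-2\overline Q)(\overline P+2\overline Q)$. Each is a product of two non-associate irreducible polynomials, and so is not a square. If their product were a square, then $P,Q$ and $\overline P,\overline Q$ would span the same space. Lemma~\ref{lem:pencil} excludes this.

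Let $r$ be even. The substitution $\nu=fy+1$ turns the first equation into $y^2+y=Q/P$, and similarly for the second. We have to show that none of $Q/P$, $\overline Q/\overline P$ and their sum is of the form $w^2+w$. For this it is enough that each has a simple pole along $P=0$ or $\overline P=0$. That is clear for the first two functions. It can only fail for the sum if $P=\gamma\overline P$ for a constant $\gamma$ and $Q+\gamma\overline Q$ is a constant multiple of $P$. This again contradicts Lemma~\ref{lem:pencil}, and the claim is proved.

Let $Y$ be the variety of all $(u,\nu,\nu')$ with $Q\overline Q\neq0$ that satisfy Eq.~\eqref{eq:cover}. Its coordinate ring is free of rank $4$ over $\Omega[u,1/(Q\overline Q)]$, so by the claim $Y$ is irreducible of dimension $n$. Fix $\lambda\in K\setminus K_0$, and substitute $\nu=\nu_1+\lambda\nu_2$ and $\nu'=\nu_1+\overline\lambda\nu_2$. In these coordinates $Y$ is defined over $K_0$, by equations of bounded degree (with one more variable for $1/(Q\overline Q)$). By Theorem~\ref{thm:count}(c), it has $r^n+O(r^{n-1/2})$ rational points, and each $u$ occurs in at most two of them. So for at least $r^n/3$ vectors $u\in K_0^n$, we have $f(u)=\nu+1/\nu$ with $\nu\in K^*$.

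Call $\delta\in K$ exceptional if $P-\delta Q$ is associate to its conjugate. By Lemma~\ref{lem:pencil}, at most one $\delta$ is exceptional. If $\delta$ is not exceptional, write $P-\delta Q=G_1+\lambda G_2$ with $G_1,G_2\in K_0[u]$. Then $G_1$ and $G_2$ are coprime, so $P-\delta Q$ has at most $n^2r^{n-2}$ zeros in $K_0^n$ by Theorem~\ref{thm:count}(b). The exceptional value and the values $\pm2$ together account for at most $3nr^{n-1}$ vectors $u$.

At least $r^n/4$ vectors remain, and they are spread over at least $r^2/(4n^2)$ values $\nu+1/\nu$ with $\nu\in J$. Allowing for the point $g(\infty)$, each of these $\nu$ satisfies
\[0<|\cL\cap D_\nu|\leq n^2r^{n-2}+1\leq r^{n-1}.\]
Now apply Lemma~\ref{lem:destroy}.
\end{proof}

\begin{proposition}\label{prop:special}
The subline $\cL_\kappa$ is destroyed by every $\nu\in J$ with $\nu\overline\nu=\kappa$, and such $\nu$ exist.
\end{proposition}
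\begin{proof}
The equation $\nu\overline\nu=\kappa$ has $r+1$ solutions in $K$, and they are closed under inversion. So one of them lies in $J$.

Let $\nu\in J$ be any solution. Then $\delta=\nu+1/\nu$ satisfies $\overline\delta=\kappa\delta$. Choose $\omega\in K^*$ with $\overline\omega=\kappa\omega$, so that $\cL_\kappa=\omega L_0\cup\{\infty\}$. As all monomials of $\Delta$ have odd degree, the polynomial
\[\omega^{-1}\bigl(\Delta(\omega t_0,\dots,\omega t_{n-1})-\delta\bigr)\]
lies in $K_0[u]$. It is absolutely irreducible by Lemma~\ref{lem:irred}, so it has a zero in $K_0^n$ by Theorem~\ref{thm:count}(c). Thus $\cL_\kappa\cap D_\nu\neq\emptyset$.

Suppose that $\nu\in I$ and that a group $U=g(L_0^2)$ with subline $\cL_\kappa$ is a Baer subgroup of $\Sigma_I$. Scalars preserve $\Sigma_I$, so we may assume $U=L_0\times\omega L_0$. Since $U\cap H_\nu\neq0$, some $W_a$ with $N(a)=\nu$ meets $U$ in $m$ points. This means that
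\[ax^{\sigma^{-1}}+x^\sigma/a^\sigma\in\omega L_0\qquad\text{for all }x\in L_0.\]
The automorphisms $\sigma$ and $\sigma^{-1}$ of $L_0$ are distinct, hence linearly independent over $L$. Comparing the expression with its conjugate gives $\overline a=\kappa a$, and so $\overline\nu=\kappa^n\nu=\kappa\nu$. Together with $\nu\overline\nu=\kappa$ this yields $\nu^2=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:type1}
There is a set $I_0\subseteq J$ of size $O(\log r)$ with the following property. If $I_0\subseteq I\subseteq J$ and $|I|\leq r/(2n)$, then no Baer subplane of $\Pi_I$ contains $\ell_\infty$ as a line.
\end{theorem}
\begin{proof}
Choose $s=\lceil24n^3\log r\rceil$ elements of $J$ independently and uniformly at random. By Proposition~\ref{prop:generic} and $|J|\leq q$, a given non-special subline is destroyed by none of them with probability at most $e^{-s/(4n^2)}\leq r^{-6n}$. There are fewer than $r^{6n}$ sublines, so some choice destroys all the non-special ones. By Proposition~\ref{prop:special}, adding at most two elements gives a set $I_0$ that destroys all sublines. Proposition~\ref{prop:desarguesian} now shows that $\Sigma_I$ has no Baer subgroup.
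\end{proof}

\section{Subplanes that do not contain the line at infinity}\label{sec:type2}
\subsection{A replacement destroys an oblique subplane}
\begin{proposition}\label{prop:incompatible}
Let $B$ and $B'$ be oblique Baer subplanes of $\Pi_I$ and $\Pi_{I'}$, respectively, with $B^a=B'^a$. Then the symmetric difference of $I$ and $I'$ has at most two elements.
\end{proposition}
\begin{proof}
Otherwise it contains some $\nu$ such that neither of the components $P_B$ and $P_{B'}$ lies in $H_\nu$. Let $\cN\subseteq\Sigma_I$ and $\cN'\subseteq\Sigma_{I'}$ be the sets of components that partition $H_\nu$. Each member of $\cN$ meets each member of $\cN'$ in a one-dimensional $K$-subspace.

For $v\in B^a$, let $e(v)$ be the number of lines of $B$ through $v$ with direction in $\cN$. There are exactly $m\,e(v)$ points $w\in B^a\setminus\{v\}$ with $w-v\in H_\nu$. The same count applies to $B'$, so $e(v)$ is also the number of lines of $B'$ through $v$ with direction in $\cN'$.

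Fix one of the $M$ lines $\ell$ of $B$ with direction in $\cN$, and set $S=\ell\cap B^a$. Each of the other $M-1$ lines meets $\ell$ in one of the $m+1$ points of $S$. So there is a point $v\in S$ with
\[e(v)\leq1+\frac{M-1}{m+1}\leq1+\frac m{q-1}.\]

By a \emph{secant} we mean an affine $K$-line that contains at least two points of $S$. The line of $B'$ through two such points has its direction in $\cN'$, and it meets $\ell$ exactly in that secant. This has two consequences. Firstly, at most $e(v)$ secants pass through $v$. Secondly, distinct secants are never parallel, because $B'$ has only one line for each direction in $\cN'$.

Suppose two secants through $v$ contain $j$ and $j'$ further points of $S$. Joining these points gives $jj'$ distinct secants inside one affine $K$-plane. No two of them are parallel, so $jj'\leq q+1$. Hence at most one secant through $v$ contains more than $r$ further points of $S$. Counting $S\setminus\{v\}$ along the secants through $v$, we obtain
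\[m\leq(q-1)+r\,e(v)\leq r^2+r-1+\frac{r}{r^2-1}\,m.\]
This is false, as $m\geq r^3$.
\end{proof}

\subsection{Generating a plane with most of its lines}
We need a robust version of the fact that few points generate a projective plane. Suppose the lines of a plane are divided into good and bad ones. For a point set $X$, let $\langle X\rangle$ be the smallest superset of $X$ with this property: if two distinct good lines each contain two points of the set, then their common point is in the set.

\begin{lemma}\label{lem:generate}
Let a projective plane of order $m\geq64$ have at most $m^2/64$ bad lines. Then there is a set $X$ of at most $5\log m+6$ points, each lying on a good line, such that $|\langle X\rangle|\geq m^2/8$.
\end{lemma}
\begin{proof}
Take two good lines $\ell_0,\ell_1$ and disregard their common point, leaving $m$ points on each. Call a point of one line \emph{regular} if at most $m/8$ of its joins to the points of the other line are bad. Each of the two lines has at most $m/8$ points that are not regular.

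Start with a set $X$ consisting of two regular points on each line. At every stage, let $R$ be the set of regular points in $\langle X\rangle$. Suppose that $R$ has fewer than $m/2$ points on each line. Then every $x\in R$ is joined by good lines to at least $m/4$ regular points $y\notin R$ of the other line. Each such line $xy$ contains $m-1$ of the $m^2-m$ points off $\ell_0\cup\ell_1$. So one of these points, say $z$, lies on $xy$ for at least $|R|/4$ such pairs $(x,y)$. These pairs have distinct $y$, and adding $z$ to $X$ puts all of them into $\langle X\rangle$. Thus $|R|$ grows by a factor of at least $5/4$. After at most $5\log m$ steps, $R$ has at least $m/2$ points on one of the lines, say on $\ell_0$.

At most $m(m+1)/8$ points of the plane lie on more than $m/8$ bad lines. So we can add to $X$ two points $z,z'\notin\ell_0$ that lie on at most $m/8$ bad lines each. Each of them is joined to $R\cap\ell_0$ by at least $3m/8-1$ good lines other than $zz'$. These two pencils intersect in at least $(3m/8-1)^2\geq m^2/8$ points of $\langle X\rangle$.
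\end{proof}

\subsection{Counting the oblique subplanes}
\begin{theorem}\label{thm:type2}
Let $I_0$ and $J_0$ be disjoint subsets of $J$ with $|J_0|\leq r/(4n)$. Among the sets $I$ with $I_0\subseteq I\subseteq I_0\cup J_0$, there are at most $\exp(O(\log^2r))$ for which $\Pi_I$ has an oblique Baer subplane.
\end{theorem}
\begin{proof}
We only consider sets $I$ in the given range. Call an affine line of $\Pi_I$ \emph{stable} if its direction lies in no $H_\nu$ with $\nu\in J_0$. The stable lines are the same subsets of $V$ for all $I$. The number of the other directions is $|J_0|M\leq m^2/r$.

For $X\subseteq V$, let $\cl(X)$ be the smallest subset of $V$ that contains $X$ and has this property: if two distinct stable lines each contain two of its points and meet in $V$, then it contains their common point. The operator $\cl$ does not depend on $I$.

\emph{Step 1: A small set generates a large part of $B^a$.} Let $B$ be an oblique Baer subplane of some $\Pi_I$. Declare a line of $B$ bad if it passes through $P_B$ or is not stable. There are at most $m+1+m^2/r\leq m^2/64$ bad lines. Lemma~\ref{lem:generate} gives a set $X_B$ of at most $5\log m+6$ points of $B$. They are affine, since $P_B$ lies on no good line. For the same reason, good lines of $B$ meet in affine points. Hence $\langle X_B\rangle\subseteq\cl(X_B)\subseteq B^a$, and $|\cl(X_B)|\geq m^2/8$.

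\emph{Step 2: Different point sets have a small intersection.} Let $B$ and $B'$ be oblique Baer subplanes of $\Pi_I$ and $\Pi_{I'}$ with $B^a\neq B'^a$. The two sets have the same size, so there is a point $v\in B^a\setminus B'^a$. At least $m^2-m^2/r$ stable lines through $v$ have a direction different from $P_{B'}$. Each of them is a line of $\Pi_{I'}$ and therefore contains a point of $B'^a$. If that point also lies in $B^a$, then the line is one of the $m+1$ lines of $B$ through $v$. It follows that
\[|B^a\cap B'^a|\leq(m^2+m)-\Bigl(m^2-\frac{m^2}r-m-1\Bigr)=\frac{m^2}r+2m+1<\frac{m^2}8.\]

\emph{Step 3: The count.} If $X_B=X_{B'}$, then $\cl(X_B)\subseteq B^a\cap B'^a$, and Steps 1 and 2 give $B^a=B'^a$. So, taking all $I$ together, at most $|V|^{5\log m+6}=\exp(O(\log^2r))$ different sets $B^a$ occur. By Proposition~\ref{prop:incompatible}, each of them occurs for at most $1+|J_0|+\binom{|J_0|}2\leq r^2$ sets $I$.
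\end{proof}

\section{Planes without Baer subplanes}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I_0$ from Theorem~\ref{thm:type1}. Since $|J|\geq(q-3)/2$, we can choose $J_0\subseteq J\setminus I_0$ of size $k=\lfloor r/(4n)\rfloor$. All $2^k$ sets $I$ with $I_0\subseteq I\subseteq I_0\cup J_0$ satisfy $|I|\leq r/(2n)$. By Theorem~\ref{thm:type1}, every Baer subplane of one of these planes $\Pi_I$ is oblique. By Theorem~\ref{thm:type2}, at least $2^k-\exp(O(\log^2r))\geq2^{k-1}$ of the planes thus have no Baer subplane at all.

These planes are not Desarguesian, so $\ell_\infty$ is their only translation line. Two of them are therefore isomorphic only if an automorphism of the group $V$ maps one spread to the other~\cite{Dembowski}. The spreads $\Sigma_I$ are distinct, and $V$ has at most $|V|^{\log_2|V|}=\exp(O(\log^2r))$ automorphisms. So we get at least $2^{k-1}\exp(-O(\log^2r))\geq2^{r/(5n)}$ isomorphism classes.
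\end{proof}

A blocking set is called non-trivial if it contains no line. Bruen~\cite{Bruen} proved that a non-trivial blocking set in a plane of order $m^2$ has at least $m^2+m+1$ points, with equality exactly for Baer subplanes. This gives the following consequence.

\begin{corollary}
For every prime $p$, there are infinitely many projective planes of square order $m^2$, with $m$ a power of $p$, in which every non-trivial blocking set has more than $m^2+m+1$ points.
\end{corollary}

\section{Conclusion and open problems}
We have shown that Baer subplanes can be absent from planes of square order, in every characteristic. Our proof shows that almost all planes in a certain family are examples, but it does not single one out. We have also not computed how large $r$ has to be.

\begin{problem}
Find an explicit infinite family of planes of square order without Baer subplanes. Can they be semifield planes?
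\end{problem}

Translation planes of order $p^2$ always have Baer subplanes. For large primes $p$, Theorem~\ref{thm:main} covers the orders $p^{2e}$ where $e$ is not a power of two. We used that $n$ is odd in several places, for instance in Lemmas~\ref{lem:real} and~\ref{lem:pencil}.

\begin{problem}
Are there translation planes of order $p^4$ without Baer subplanes for all large primes $p$?
\end{problem}

The argument of Section~\ref{sec:type2} works because a subplane is determined by few of its points. We know of no bound of this strength for ovals or unitals.

\begin{problem}
Do some of the planes $\Pi_I$ contain no oval, or no unital?
\end{problem}

\end{document}
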